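\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\QC}{\mathbf{QC}}
\newcommand{\QDL}{\mathbf{QDL}}
\newcommand{\QB}{\mathbf{QB}}
\newcommand{\QI}{\mathbf{QI}}
\newcommand{\QCD}{\mathbf{QCD}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Mo}{\mathfrak{M}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\rel}{\rightsquigarrow}
\newcommand{\edge}{\trianglelefteq}
\newcommand{\Let}{\mathrm{let}}
\newcommand{\Case}{\mathrm{case}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\prop}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\dkz}{\noindent{\sc Proof. }}
\newcommand{\kraj}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Coherence in Classical Predicate Logic\\
and Its Failure in Intuitionistic Predicate Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend the distributive lattice categories and the Boolean
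categories of Do\v sen and Petri\'c with first-order quantifiers, and prove
that two arrows are then equal exactly when they link the same occurrences
of literals. This is a coherence theorem for the whole of classical
predicate logic, and no further equation can be added without collapse. For
intuitionistic logic, under the same assumptions on quantifiers, no such
theorem is possible: equality of proofs is undecidable already with
conjunction, disjunction and the quantifiers alone. The constant domain
principle restores coherence in this fragment, and implication destroys it
again. This solves the problem about conjunctive-disjunctive logic left open
in \cite{DP09}.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This paper is about deciding when two proofs in first-order predicate logic
are equal. As is usual in categorial proof theory, formulae are the objects
of a freely generated category and proofs are its arrows. A coherence
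theorem, in the sense that goes back to Kelly and Mac Lane \cite{KML71},
says that a functor from this category into a category of graphs is
faithful. Do\v sen and Petri\'c proved such theorems for classical
propositional logic in \cite{DP04}, and for multiplicative linear predicate
logic without units in \cite{DP09}. In the introduction of \cite{DP09} they
posed the corresponding problem for classical and for intuitionistic
conjunctive-disjunctive logic with quantifiers. We solve both halves of the
problem, and the two answers are opposite.

\emph{Classical logic is coherent.} The graph of a proof is the relation that
links occurrences of literals in the premise with occurrences in the
conclusion. Two proofs of the same type are equal iff their graphs are equal.
This holds in the conjunctive-disjunctive category $\QDL$, and also in the
category $\QB$ of full classical predicate logic. Equality of proofs, with
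cuts, is therefore decidable in polynomial time. Both categories are maximal:
any new equation, added with its substitution instances, identifies all
proofs of the same type.

\emph{Intuitionistic logic is not.} In the intuitionistic category $\QI$,
which has only $\wedge$, $\vee$, $\forall$ and $\exists$, equality of arrows
is as hard as the halting problem. So no computable invariant of any kind
characterizes it. With $\bot$ and implication undecidability would be cheap,
since all proofs from a contradictory premise are equal. In $\QI$ there is
neither, and every formula is satisfiable.

\emph{The constant domain principle marks the border.} If we add to $\QI$ the
isomorphism $\forall_x(A\vee D)\cong\forall_xA\vee D$, for $x$ not free in
$D$, we obtain a category $\QCD$ that is coherent with respect to finite
tables of graphs. With implication, equality is undecidable both without and
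with this principle.

Two features of the setting should be stated at once. First, our quantifiers
are those of \cite{DP09}. A proof does not depend on a variable that is free
neither in its premise nor in its conclusion, so that, for example, there is
only one proof of $\exists_xPx$ from $\forall_xPx$. The hyperdoctrines of
Lawvere \cite{Law69} and Seely \cite{S83} give a finer equality, with which we
do not deal. Second, negation in $\QB$ is that of the Boolean categories of
\cite{DP04} (Chapter 14). Excluded middle has an empty graph, and there are no
links within one side of a sequent.

The results closest to ours concern linear logic. Hughes \cite{H18} captured
the irrelevance of witnesses in the multiplicative fragment by unification
nets, and Heijltjes, Hughes and Stra\ss burger \cite{HHS19} did the same for
the purely additive fragment, where conjunction does not distribute over
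disjunction. Our use of most general unifiers in Section~1 follows their
idea. For classical predicate logic there are Herbrand nets \cite{McK10} and
combinatorial proofs \cite{H19,HSW21}. These record how often a quantified
formula is used, which our equations forget. Maximality of the propositional
Boolean category is the subject of \cite{Len26}. In intuitionistic
propositional logic equality of proofs is decidable \cite{G95,Sch17}, so our
negative result is due to the quantifiers.

We need no cut elimination for the classical or the constant domain
categories. To prove $f=g$, we hold a copy of the premise in reserve, with a
copy of it among the conclusions as an exit. The constant domain principle is
exactly what lets the universal quantifier ignore this exit. In the classical
case the exit provides zero arrows, and then proofs decompose into matrices,
as they do in the propositional categories with zero arrows of \cite{DP04}.
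In $\QCD$ the exit lets $\forall$ pass over $\vee$. In $\QI$ no exit is
available under $\forall$. A branch of a proof that is never taken must still
be filled, and equality comes to depend on whether it can be filled.

In the first part we state the assumptions on quantifiers and prove coherence
for conjunctive logic. The second part treats classical logic, and the third
the constant domain principle. The fourth part proves undecidability. Apart
from textbook facts, the proofs are self-contained.

\section{Coherence of $\QC$}

\subsection{The languages}

We fix a recursive first-order signature with infinitely many predicate
letters of every arity. It may have function symbols, but need not. The
language $\eL_\wedge$ is built from atomic formulae with $\wedge$, $\forall_x$
and $\exists_x$. The language $\eL$ has also $\vee$. The language
$\eL_\rightarrow$ extends $\eL$ with implication, and $\eL_\neg$ extends $\eL$
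with $\top$, $\bot$ and negated atomic formulae. A \emph{literal} is an atomic
formula or a negated one, and $\bar L$ is the literal complementary to $L$.
We use $Q$ for either quantifier.

Formulae that differ only in the names of bound variables are identified.
We write $A\sigma$ for the result of applying to $A$ a substitution $\sigma$
of terms for variables, and $A^x_t$ when $\sigma$ just replaces $x$ by $t$.
We write $GA$ for the set of occurrences of literals in $A$.

\subsection{The category $\QC$}

The objects of $\QC$ are the formulae of $\eL_\wedge$. An arrow term
$f:A\vdash B$ has the \emph{type} $(A,B)$, and a variable is free in this type
when it is free in $A$ or in $B$. In this section $x$ is not free in $D$. The
primitive arrow terms are
\begin{gather*}
\mj_A:A\vdash A,\qquad \pi_i:A_1\wedge A_2\vdash A_i,\qquad
\hat\theta:D\wedge\exists_xA\vdash\exists_x(D\wedge A),\\
\iota^\forall_t:\forall_xA\vdash A^x_t,\qquad
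\iota^\exists_t:A^x_t\vdash\exists_xA .
\end{gather*}
The operations on arrow terms are composition, pairing $\pr{f,g}$, and
\[
\frac{f:A\vdash B}{f\sigma:A\sigma\vdash B\sigma}\qquad
\frac{f:D\vdash A}{\Lambda^\forall_xf:D\vdash\forall_xA}\qquad
\frac{f:A\vdash D}{\Lambda^\exists_xf:\exists_xA\vdash D}.
\]
Equality is the least congruence that makes a category in which $\wedge$ is a
product and the following hold:
\begin{itemize}
\item[$(\forall)$] $\iota^\forall_x\circ\Lambda^\forall_xf=f$, and
$\Lambda^\forall_x(\iota^\forall_x\circ g)=g$ for $g:D\vdash\forall_xA$;
\item[$(\exists)$] $\Lambda^\exists_xf\circ\iota^\exists_x=f$, and
$\Lambda^\exists_x(g\circ\iota^\exists_x)=g$ for $g:\exists_xA\vdash D$;
\item[$(\hat\theta)$] $\hat\theta$ is inverse to
$\Lambda^\exists_x(\mj_D\wedge\iota^\exists_x)$;
\item[(sub)] substitutions act as functors, compatibly with their composition
and with the identity substitution, and $\sigma$ sends each primitive arrow
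term to the corresponding one for the substituted formulae and terms;
\item[(ind)] $f\sigma=f\sigma'$ if $\sigma$ and $\sigma'$ agree on the
variables free in the type of $f$.
\end{itemize}
Here $(\forall)$ and $(\exists)$ are the adjunctions of \cite{DP09} (Section
1.4), $(\hat\theta)$ is one of the distributivity isomorphisms assumed there,
and (ind) corresponds to the equation (\emph{ren}~2). We depart from
\cite{DP09} only in allowing function symbols and in identifying alphabetic
variants. Whenever we extend $\QC$, all these assumptions are extended to the
new formulae and arrow terms.

The quantifiers are functors, with
$\forall_xf=\Lambda^\forall_x(f\circ\iota^\forall_x)$ and
$\exists_xf=\Lambda^\exists_x(\iota^\exists_x\circ f)$. The universal
properties give
\[
Q_xD\cong D,\qquad \forall_x(A\wedge B)\cong\forall_xA\wedge\forall_xB .
\]
Together with (ind) they also give $\pr{f,g}\sigma=\pr{f\sigma,g\sigma}$ and
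$(\Lambda^Q_xf)\sigma=\Lambda^Q_y(f\sigma')$, where $y$ is new and $\sigma'$
is like $\sigma$ except that it sends $x$ to $y$. So every arrow is denoted by
a \emph{clean} term: one without substitutions, in which the variables $x$ of
the operations $\Lambda^Q_x$ avoid a finite set given in advance.

The \emph{graph} of $f:A\vdash B$ is a relation $Gf\subseteq GA\times GB$. A
primitive arrow term links each occurrence of a literal in its source with
the corresponding occurrence in its target, if there is one. Composition goes
to composition of relations, and pairing to the union of the two relations.
Substitution and $\Lambda^Q_x$ do not change the graph. The equations preserve
graphs, so $G$ is a functor into the category \emph{Rel} of finite sets and
relations. In $\QC$ every graph is the converse of a function
$\varphi:GB\to GA$, which we also call the graph. In the rest of this part we
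prove the following.

\prop{$\QC$ Coherence}{The functor $G$ from $\QC$ to Rel is faithful.}

By $(\hat\theta)$ and the isomorphisms above, every formula is isomorphic to a
prenex one, to which vacuous quantifiers may be added. So it suffices to
consider arrows $A\vdash B$ for
\[
A=\forall_{x_1}\exists_{y_1}\ldots\forall_{x_k}\exists_{y_k}K,\qquad
B=\forall_{u_1}\exists_{v_1}\ldots\forall_{u_l}\exists_{v_l}K',
\]
where $k,l\geq1$, and $K$ and $K'$ are conjunctions of atomic formulae.

\subsection{Runs}

Derivations in natural deduction denote arrows, a list $\Gamma$ of hypotheses
standing for its conjunction. The elimination of $\exists$ is interpreted by
\[
\Let(e,y,h)=\Lambda^\exists_yh\circ\hat\theta\circ\pr{\mj,e},
\]
for $e:\Gamma\vdash\exists_yH$ and $h:\Gamma\wedge H\vdash C$, with $y$ not
free in $\Gamma$ and $C$. By $(\exists)$ and $(\hat\theta)$ we have
\[
\Let(\iota^\exists_t\circ e',y,h)=h^y_t\circ\pr{\mj,e'},
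\]
and two arrows $\Gamma\wedge\exists_yH\vdash C$ are equal if they are equal
after composition with $\mj\wedge\iota^\exists_y$. So, to prove an equation
between derivations that eliminate $e$, we may replace $e$ by a new hypothesis,
suppose that this hypothesis comes from $\iota^\exists_y$, and contract the
resulting detours. This validates the usual conversions, and also the
following transformations:
\begin{itemize}
\item[(a)] inserting an $\exists$-elimination whose variable and hypothesis
are not used;
\item[(b)] moving an $\exists$-elimination past an adjacent inference, when
the result is again a derivation;
\item[(c)] merging two successive $\exists$-eliminations with the same major
premise, whose variables and hypotheses are thereby identified.
\end{itemize}

A \emph{run} is a derivation of the following shape, read from its conclusion.
It starts with the hypothesis $A$ and the goal $B$, and makes steps of three
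kinds:
\begin{itemize}
\item[] a goal $\forall_{u_r}C$ is replaced by $C$;
\item[] a goal $\exists_{v_r}C$ is replaced by $C^{v_r}_t$, for some
\emph{witness} $t$;
\item[] a hypothesis $\forall_x\exists_yH$ is \emph{opened} at a term $t$,
which adds the hypothesis $H^x_t$, with $y$ a new eigenvariable.
\end{itemize}
No eigenvariable occurs before the step that introduces it. At the end the
goal is an instance of $K'$, and each of its atomic formulae is projected from
a hypothesis that is an instance of $K$. The graph of the run is given by the
positions in $K$ of the atomic formulae projected.

\prop{Run Lemma}{Every arrow $A\vdash B$ is denoted by a run.}

\dkz Every clean term is denoted by a derivation. By the normalization theorem
(\cite{TS00}, Chapter 6), detour and permutation conversions bring it to a
form in which every major premise of an elimination comes from a hypothesis by
eliminations of $\wedge$ and $\forall$ alone. Expand in the usual way every
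other formula obtained by such eliminations, until it is atomic. Then the goal
is decomposed by introductions only. All hypotheses are instances of tails of
$A$, and since the quantifiers of $A$ alternate, every $\exists$-elimination is
an opening. Finally, move the openings out of the introductions of $\wedge$ by
(b). \kraj

\subsection{Records}

Take new function symbols $s_1,\ldots,s_k$, with $s_r$ of arity $r$. A
\emph{Skolem term} is a term that begins with one of them. In a run we give to
every hypothesis an \emph{address} and to every opening a \emph{name}. The
address of $A$ is empty. Suppose that a hypothesis with the address
$(t_1,\ldots,t_r)$ is opened at $t$, and let $t^*$ be $t$ with the
eigenvariables of earlier openings replaced by the names of these openings.
Then the new hypothesis has the address $(t_1,\ldots,t_r,t^*)$, and the opening
has the name $s_{r+1}(t_1,\ldots,t_r,t^*)$.

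The \emph{unknowns} are $v_1,\ldots,v_l$, and variables $x^j_1,\ldots,x^j_k$
for every $j\in GB$. They are taken new for all the runs considered. A
\emph{solution} for $\varphi:GB\to GA$ is a substitution $\omega$ that assigns
to the unknowns terms without unknowns, which may contain the symbols $s_r$,
such that:
\begin{itemize}
\item[(U)] for every $j$, it unifies the $j$-th atomic formula of $K'$ with the
$\varphi(j)$-th atomic formula of $K$, in which $x_r$ is replaced by $x^j_r$
and $y_r$ by $s_r(x^j_1,\ldots,x^j_r)$;
\item[(D)] $u_r$ does not occur in $\omega(v_q)$ for $q<r$.
\end{itemize}
The \emph{record} of a run sends $v_q$ to $t^*$, where $t$ is the witness for
$v_q$, and sends $(x^j_1,\ldots,x^j_k)$ to the address of the hypothesis from
which $j$ is projected. It is a solution for the graph of the run.

\prop{Record Lemma}{Every solution for $\varphi$ is the record of a run with
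the graph $\varphi$. Runs with the same graph and the same record denote the
same arrow.}

\dkz The \emph{stage} of a term is the greatest $r$ such that $u_r$ occurs in
it, or $0$ if there is none. Given $\omega$, take a finite set $T$ of Skolem
terms that contains the Skolem subterms of the values of $\omega$ and all the
terms $s_k(\omega(x^j_1),\ldots,\omega(x^j_k))$. We require that $T$ contain
the Skolem subterms of its members, and that it contain $s_r(t_1,\ldots,t_r)$
whenever it contains $s_{r+1}(t_1,\ldots,t_{r+1})$.

A \emph{standard run} for $T$ makes exactly one opening for each name in $T$.
Those of stage $0$ come at the beginning, and those of stage $r$ come directly
after $u_r$ is introduced. Within a stage, any order is allowed in which an
opening follows those it depends on, such as the order of size. By (D), the
Skolem subterms of $\omega(v_q)$ have been opened when the witness for $v_q$ is
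due, so we can choose a witness $t$ with $t^*=\omega(v_q)$. Since no name is
repeated, the map $t\mapsto t^*$ is injective, and (U) says that the run can be
finished with the graph $\varphi$. Two allowed orders are connected through
allowed orders by adjacent transpositions. So by (b) all standard runs for $T$
denote the same arrow.

Now take any run with the graph $\varphi$ and the record $\omega$, and let $T$
contain also the names of its openings. An opening depends on no $u_r$, and on
no opening, of a stage greater than that of its name. So, taking the openings
in turn, we can move each to its stage by (b). If a name is repeated, consider
the first repetition. The two openings then have the same hypothesis and the
same term, so we can bring them together by (b) and merge them by (c). When no
repetitions remain, insert the missing openings by (a). The result is a
standard run for $T$. For two given runs we can use the same $T$. \kraj

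We write $|\omega|$ for the arrow so determined by $\varphi$ and $\omega$.

\prop{Instantiation Lemma}{Let $z$ be a variable different from the $u_r$ and
the unknowns, which is not free in $A$ or $B$ and does not occur in $t$. If
$\omega$ and $\omega^z_t$ are both solutions for $\varphi$, then
$|\omega|=|\omega^z_t|$.}

\dkz Let $r$ be the stage of $t$. By (D) for $\omega^z_t$, the variable $z$
does not occur in $\omega(v_q)$ for $q<r$. Take a standard run for $\omega$,
with $T$ containing the Skolem subterms of $t$. Postpone to the end of stage
$r$ all the openings of stage at most $r$ whose names contain $z$. This gives
again a run with the record $\omega$.

Consider the point just before the postponed openings. There $z$ has not yet
occurred, and there is a term $t_0$, in the variables available, with
$t_0^*=t$. The rest of the run denotes an arrow $h$ in whose type $z$ is not
free. By (ind) we have $h=h^z_{t_0}$. Replacing $z$ by $t_0$ in the rest of the
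run gives a run with the record $\omega^z_t$. \kraj

\subsection{Proof of $\QC$ Coherence}

Let $f,g:A\vdash B$ have the graph $\varphi$. By the Run Lemma, $f=|\omega|$
and $g=|\omega'|$ for two solutions $\omega$ and $\omega'$. The problem (U), in
which all variables except the unknowns count as constants, is thus solvable.
Take a most general unifier, and replace the unknowns in its values by new
variables $z_1,\ldots,z_n$. Call the result $\omega_0$.

Then $\omega$ is obtained from $\omega_0$ by substituting successively for
$z_1,\ldots,z_n$ terms in which these variables do not occur. All the
substitutions met on the way, including $\omega_0$, satisfy (U). They satisfy
(D) too, since every $u_r$ in their value at $v_q$ survives in $\omega(v_q)$.
By the Instantiation Lemma, $|\omega|=|\omega_0|$. In the same way
$|\omega'|=|\omega_0|$, and so $f=g$. \kraj

\section{Coherence of $\QDL$ and $\QB$}

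\subsection{The categories $\QDL$ and $\QB$}

The category $\QDL$ extends $\QC$ to the language $\eL$. We assume that $\vee$
is a coproduct, with injections $\kappa_i$ and copairing $[f,g]$, and we add
the primitive arrow terms
\[
d:A\wedge(B\vee C)\vdash(A\wedge B)\vee C,\qquad
\check\theta:\forall_x(A\vee D)\vdash\forall_xA\vee D,
\]
where $x$ is not free in $D$. The functor $G$ extends in the evident way. We
assume that $d$ is natural in $A$, $B$ and $C$, and moreover:
\begin{itemize}
\item[$(\check\theta)$] $\check\theta$ is inverse to
$\Lambda^\forall_x(\iota^\forall_x\vee\mj_D)$;
\item[(prop)] if two arrow terms over propositional letters, built from $\mj$,
$\pi_i$, $\kappa_i$ and $d$ by composition, pairing and copairing, have the
same type and the same graph, then they are equal, as are their instances
obtained by substituting formulae for letters.
\end{itemize}
By the coherence theorem of \cite{DP04} (Chapter 11), (prop) amounts to the
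equations of distributive lattice categories. We do not depend on this. Only
finitely many schemata from (prop) are used below, so these suffice in any
case.

The category $\QB$ extends $\QDL$ to $\eL_\neg$. We assume that $\top$ is
terminal and $\bot$ initial, and we allow their arrows in (prop). For every
literal $L$ we add primitive arrow terms
\[
\top\vdash\bar L\vee L,\qquad L\wedge\bar L\vdash\bot .
\]
All the new arrow terms have empty graphs. The last two extend by induction to
all formulae, negation being defined by the De Morgan laws. With $d$,
$\hat\theta$ and $\check\theta$ we can then simulate Gentzen's rules for
classical logic. So $\QB$ has an arrow $A\vdash B$ iff $B$ is a classical
consequence of $A$.

\prop{$\QDL$ and $\QB$ Coherence}{The functors $G$ from $\QDL$ and from $\QB$
to Rel are faithful.}

We prove the two statements together. An \emph{arrow of} $\QC$ will mean here
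the image of such an arrow, with negated predicate letters treated as further
predicate letters.

Let $m=(\pi_1\vee\mj)\circ d\circ(\mj\wedge\kappa_2):A\wedge B\vdash A\vee B$.
For $f,g:A\vdash B$ let
\[
f\cup g=[\mj,\mj]\circ m\circ\pr{f,g}.
\]
Since $m$ is natural, composition distributes over $\cup$ on both sides. In
particular $f\cup g=(\pi_1\cup\pi_2)\circ\pr{f,g}$. So associativity,
commutativity and idempotence of $\cup$ reduce to equations between
projections, and these are instances of (prop). By the universal properties,
pairing and copairing distribute over $\cup$ in each argument.

\subsection{Relative arrows}

Fix a formula $C$. A \emph{relative arrow} $u:X\rel Y$ is an arrow
$u:C\wedge X\vdash Y\vee C$. For $u:X\rel Y$, $v:Y\rel W$ and $h:X\vdash Y$ let
\[
v*u=[v,\kappa_2]\circ d\circ\pr{\pi_1,u},\qquad
h^\circ=\kappa_1\circ h\circ\pi_2,\qquad 0=\kappa_2\circ\pi_1 .
\]
The arrows $d:C\wedge(Y\vee C)\vdash(C\wedge Y)\vee C$ make a distributive law
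of the comonad $C\wedge-$ over the monad $-\vee C$, since the four equations of
such a law are instances of (prop). The operation $*$ is composition in the
two-sided Kleisli category of this law (see \cite{PW02}), and so it is
associative. It distributes over $\cup$ on both sides. From
$(\pi_2\vee\mj)\circ d=\pi_2$ and $d\circ(\mj\wedge\kappa_1)=\kappa_1$ we obtain
\[
h^\circ*u=(h\vee\mj)\circ u,\qquad u*h^\circ=u\circ(\mj\wedge h).
\]
Hence $g^\circ*f^\circ=(g\circ f)^\circ$ and $h^\circ*0=0=0*h^\circ$. We also
have $0*0=0$, by (prop).

Let $\Zc(X,Y)$ consist of the relative arrows $u:X\rel Y$ such that
\[
0_{Y,Y}*u=0,\qquad u*0_{X,X}=0,\qquad u\cup0=u .
\]
Since $0*0=0$, composing such an arrow with any $0$ gives $0$. These sets
contain $0$ and are closed under $\cup$. They are closed under $*$, because
$(v*u)\cup0=v*(u\cup0)$. They contain the arrows
\[
Jh=h^\circ\cup0 ,
\]
and for $u$ in $\Zc$ we have $Jh*u=h^\circ*u$ and $u*Jh=u*h^\circ$. So $\Zc$ is
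a category with identities $I_X=J\mj_X$, in which $0$ is a zero arrow and the
unit of $\cup$, and $J$ is a functor into $\Zc$.

\prop{Recovery Lemma}{If $f,g:C\vdash B$ and $Jf=Jg$, then $f=g$.}

\dkz For every $h:C\vdash B$ we have
$[\mj,h]\circ Jf\circ\pr{\mj,\mj}=f\cup h$, and likewise for $g$. Taking $f$
for $h$ gives $f=g\cup f$, and taking $g$ gives $f\cup g=g$. \kraj

\prop{Biproduct Lemma}{For $X$ being $X_1\wedge X_2$ or $X_1\vee X_2$, there are
$p_i:X\rel X_i$ and $q_i:X_i\rel X$ in $\Zc$ such that
\[
p_i*q_i=I,\qquad p_i*q_j=0\ \text{ for } i\neq j,\qquad
(q_1*p_1)\cup(q_2*p_2)=I .
\]
For $\wedge$ we have $p_i=J\pi_i$, and for $\vee$ we have $q_i=J\kappa_i$. In
$\QB$, moreover, $I_\top=0$ and $I_\bot=0$.}

\dkz Using $d$ twice, we obtain arrow terms
\[
(X_1\vee C)\wedge(X_2\vee C)\vdash(X_1\wedge X_2)\vee C,\qquad
C\wedge(X_1\vee X_2)\vdash(C\wedge X_1)\vee(C\wedge X_2)
\]
whose graphs link all equally named parts. For $\wedge$, let $q_1$ be the first
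of these composed with $\pr{I,0}$. For $\vee$, let $p_1$ be $[I,0]$ composed
with the second. Define $q_2$ and $p_2$ symmetrically.

With $X_1$, $X_2$ and $C$ taken as distinct letters, the graph of each $p_i$
and $q_i$ links $C$ to $C$ and $X_i$ to $X_i$, and nothing else. On graphs that
link $C$ to $C$, and do not link it otherwise, $*$ keeps this link and composes
the remaining ones. So membership in $\Zc$ and all the equations are instances
of (prop). \kraj

\prop{Quantifier Lemma}{Let $x$ not be free in $C$. If $x$ is not free in $X$,
then $u\mapsto J\iota^\forall_x*u$ is a bijection from $\Zc(X,\forall_xY)$ to
$\Zc(X,Y)$. If $x$ is not free in $Y$, then $u\mapsto u*J\iota^\exists_x$ is a
bijection from $\Zc(\exists_xX,Y)$ to $\Zc(X,Y)$.}

\dkz Write $\iota$ for $\iota^\forall_x$. By $(\check\theta)$ and $(\forall)$,
the map $u\mapsto\iota^\circ*u=(\iota\vee\mj)\circ u$ is a bijection from all
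relative arrows $X\rel\forall_xY$ to all relative arrows $X\rel Y$. It remains
to see that $u$ is in $\Zc$ if $\iota^\circ*u$ is. First,
$0*u=0*\iota^\circ*u=0$. Next, $\iota^\circ*(u*0)=0=\iota^\circ*0$ and
$\iota^\circ*(u\cup0)=\iota^\circ*u$. By injectivity, $u*0=0$ and $u\cup0=u$.
The second statement is dual, with $(\hat\theta)$ and $(\exists)$. \kraj

So for $x$ not free in $C$ we have functors $Q_x$ on $\Zc$, determined by
\[
J\iota^\forall_x*\forall_xu=u*J\iota^\forall_x,\qquad
\exists_xu*J\iota^\exists_x=J\iota^\exists_x*u .
\]
By uniqueness, they preserve $\cup$ and $0$.

\subsection{Matrices}

For $i\in GA$, the \emph{thread} $A_i$ is the literal at $i$ preceded by the
quantifiers of $A$ in whose scope it lies. Between two threads there is only
one possible graph in $\QC$. So, by $\QC$ Coherence, \emph{there is at most one
arrow of $\QC$ from one thread to another.}

We define $p^A_i:A\rel A_i$ and $q^A_i:A_i\rel A$ by induction on $A$. For a
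literal, both are $I$. For $\wedge$ and $\vee$, we compose the arrows for the
part that contains $i$ with those of the Biproduct Lemma. For $Q_xA$, we choose
$x$ not free in $C$ and apply the functor $Q_x$. By the two preceding lemmata,
\begin{equation}\tag{dec}
p^A_i*q^A_i=I,\qquad p^A_i*q^A_j=0\ \text{ for } i\neq j,\qquad
\bigcup_{i\in GA}q^A_i*p^A_i=I_A,
\end{equation}
where the empty union is $0$.

A substitution that fixes the free variables of $C$ commutes with $*$, $\cup$,
$0$, $J$ and the arrows of the Biproduct Lemma. By uniqueness in the Quantifier
Lemma, it commutes with $Q_x$ in the same way as it does with $\Lambda^Q_x$
(see Section 1.2). So $p^A_i$ and $q^A_i$ do not depend on the choice of bound
variables, and such a substitution $\sigma$ sends them to $p^{A\sigma}_i$ and
$q^{A\sigma}_i$.

The \emph{entries} of $f:A\vdash B$ are the arrows $f_{ij}=p^B_j*Jf*q^A_i$. By
(dec),
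\begin{equation}\tag{mat}
Jf=\bigcup_{i,j}\;q^B_j*f_{ij}*p^A_i,\qquad
(g\circ f)_{ik}=\bigcup_j\;g_{jk}*f_{ij}.
\end{equation}

\prop{Matrix Lemma}{If $(i,j)\notin Gf$, then $f_{ij}=0$. If $(i,j)\in Gf$,
then there is an arrow $\ell:A_i\vdash B_j$ of $\QC$, and $f_{ij}=J\ell$.}

\dkz We proceed by induction on a clean term for $f$, whose operations
$\Lambda^Q_x$ avoid the free variables of $C$. We first consider terms without
$\hat\theta$ and $\check\theta$.

For $\mj$, $\pi_i$ and $\kappa_i$, use (dec) and the Biproduct Lemma. For $d$,
compose $Jd$ with the arrows of the Biproduct Lemma that select one of the
three parts of the source and one of the three parts of the target. By (prop),
the result is $I$ if the two parts correspond and $0$ otherwise. Then use (dec).
An arrow whose source or target is $\top$ or $\bot$ has no entries, and there
is nothing to prove.

For $\iota^\forall_x:\forall_xA\vdash A$, with $x$ not free in $C$, we have
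\[
p^A_j*J\iota^\forall_x*\forall_xq^A_i=p^A_j*q^A_i*J\iota^\forall_x ,
\]
which is $J\iota^\forall_x$ if $i=j$ and $0$ otherwise. Substituting $t$ for
$x$ gives the claim for $\iota^\forall_t$. The case of $\iota^\exists_t$ is
dual.

The entries of $\pr{f,g}$ are those of $f$ and $g$, because $p_i=J\pi_i$, and
dually for $[f,g]$. For $g\circ f$, use (mat) and the induction hypothesis.
There is a term $J(\ell'\circ\ell)$ for every $j$ with $(i,j)\in Gf$ and
$(j,k)\in Gg$, and the other terms are $0$. All the arrows $\ell'\circ\ell$ are
arrows of $\QC$ between the same two threads. So they are equal, and $\cup$ is
idempotent.

For $\Lambda^\forall_xf$, with $f:A\vdash B$, we have
\[
J\iota^\forall_x*(\Lambda^\forall_xf)_{ij}
=p^B_j*J\iota^\forall_x*J\Lambda^\forall_xf*q^A_i=f_{ij}.
\]
Since $x$ is not free in $A_i$, the Quantifier Lemma shows that
$(\Lambda^\forall_xf)_{ij}$ is $0$ if $f_{ij}=0$, and is
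$J\Lambda^\forall_x\ell$ if $f_{ij}=J\ell$. The case of $\Lambda^\exists_xf$ is
dual.

Finally, $\hat\theta$ and $\check\theta$ are inverse to terms already covered.
The graph of each of these terms is a bijection, and corresponding threads are
equal or differ by a vacuous quantifier. So its matrix is diagonal, with
entries $J\ell$ for isomorphisms $\ell$ of $\QC$. By (mat), the matrix of the
inverse is diagonal with the entries $J\ell^{-1}$. With this, the induction
covers all terms. \kraj

\subsection{Proof of $\QDL$ and $\QB$ Coherence}

Let $f,g:A\vdash B$ and $Gf=Gg$. Take $A$ for $C$. By the Matrix Lemma and the
uniqueness of arrows of $\QC$ between threads, $f$ and $g$ have the same
entries. So $Jf=Jg$ by (mat), and $f=g$ by the Recovery Lemma. \kraj

The graph of an arrow term, written with the types of its subterms, is computed
in polynomial time, and this decides equality. About excluded middle we have
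used only that its source is $\top$. So $\QB$ Coherence remains true if we add
primitive arrow terms $\top\vdash A$ for all substitution instances $A$ of the
axioms of any first-order theory, for example the theory of equality.

\subsection{Maximality}

We can now show that no coarser equality of proofs is of any use (see
\cite{D03} for the role of such results in general proof theory).

\prop{Maximality Theorem}{Let $f,g:A\vdash B$ be different arrows of $\QDL$ or
$\QB$. If we add the equation $f=g$, with all its instances obtained by
substituting literals for predicate letters, then any two arrows of the same
type become equal.}

\dkz By coherence we may suppose that $(i,j)$ is in $Gf$ and not in $Gg$. By
the Matrix Lemma, the literals at $i$ and $j$ have the same predicate letter
and the same sign. Let $L$ be any literal. In clean terms for $f$ and $g$,
with bound variables chosen apart from those of $L$, replace all literals with
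this letter and sign by $L$, and their complements by $\bar L$. The graphs do
not change.

The preceding sections apply to the category with the new equations, for every
$C$. Comparing the entries at $(i,j)$, we obtain $J\ell=0$, where $\ell$ is an
arrow of $\QC$ between two threads that consist of $L$ and vacuous quantifiers.
Such an $\ell$ is invertible, so $I_L=0$. Since $Q_x$ preserves $I$ and $0$, we
have $I_X=0$ for every thread $X$, and then for every formula $X$ by (dec). So
$J$ sends every arrow to $0$, and the Recovery Lemma finishes the proof. \kraj

\section{Coherence of $\QCD$}

\subsection{The categories $\QI$ and $\QCD$}

The category $\QI$ extends $\QC$ to $\eL$. We assume that $\vee$ is a
coproduct, and we add a primitive arrow term
\[
\delta:A\wedge(B\vee C)\vdash(A\wedge B)\vee(A\wedge C)
\]
inverse to $[\mj\wedge\kappa_1,\mj\wedge\kappa_2]$. These are the assumptions
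appropriate to intuitionistic logic according to \cite{DP09} (Section 1.4). The
category $\QCD$ has in addition $\check\theta$, with the equations
$(\check\theta)$. The categories $\QI^\rightarrow$ and $\QCD^\rightarrow$
extend these two to $\eL_\rightarrow$, with $A\rightarrow B$ an exponential
whose evaluation arrow is primitive. In none of them do we assume (prop).

For $e:A\vdash X\vee Y$, $h_1:A\wedge X\vdash Z$ and $h_2:A\wedge Y\vdash Z$,
let
\[
\Case(e,h_1,h_2)=[h_1,h_2]\circ\delta\circ\pr{\mj,e}:A\vdash Z .
\]
We use the familiar law of distributive categories:
\begin{itemize}
\item[(rep)] inside a branch of a case distinction on $e$, a further case
distinction on $e$ takes the same branch, with the same value.
\end{itemize}
It holds because the arrows compared factor through $\pr{\mj,e}$, and an arrow
from $A\wedge(X\vee Y)$ is determined by its restrictions to $A\wedge X$ and
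$A\wedge Y$.

\subsection{Tables}

The set $RA$ of \emph{resolutions} of a formula $A$ of $\eL$ is a singleton for
atomic $A$, and
\[
R(A\wedge B)=RA\times RB,\qquad R(A\vee B)=RA+RB,\qquad RQ_xA=RA .
\]
A resolution $r$ determines a formula $A^r$ of $\eL_\wedge$, obtained by keeping
the chosen disjuncts. It determines also an arrow $c_r:A^r\vdash A$, built from
identities and injections with composition and the functors $\wedge$ and $Q_x$.

A \emph{table} from $A$ to $B$ assigns to every $r\in RA$ some $r'\in RB$ and a
function $GB^{r'}\to GA^r$. Tables are arrows between the families $(GA^r)_r$
and $(GB^{r'})_{r'}$ in the category obtained by freely adding finite coproducts
to the opposite of the category of finite sets. This category is distributive,
and $\wedge$ and $\vee$ go to its products and coproducts. We interpret
$\iota^Q_t$, $\hat\theta$ and $\check\theta$ by identities, and let substitution
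and $\Lambda^Q_x$ act trivially. All the equations of $\QCD$ then hold. So every
arrow $f$ has a table $Tf$, which we can compute, and $T$ is a functor.

\prop{$\QCD$ Coherence}{The functor $T$ from $\QCD$ is faithful. Hence equality
of arrows in $\QCD$ is decidable.}

\noindent The first step is to lift arrows to resolutions.

\prop{Lifting Lemma}{Let $f:A\vdash B$, and let $Tf$ send $r$ to $r'$ and
$\varphi$. Then $f\circ c_r=c_{r'}\circ\ell$ for an arrow
$\ell:A^r\vdash B^{r'}$ of $\QC$ with the graph $\varphi$.}

\dkz We proceed by induction on a clean term for $f$. The cases of $\mj$,
$\pi_i$, $\kappa_i$, composition, pairing and copairing are immediate. For
$\iota^Q_t$, use its naturality and take $\iota^Q_t$ for $\ell$. A variable not
free in a formula is not free in its resolutions. So if $\ell$ serves for $f$,
then $\Lambda^Q_x\ell$ is defined, and it serves for $\Lambda^Q_xf$.

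Each of $\delta$, $\hat\theta$ and $\check\theta$ is inverse to a term $h$
without these primitives. The table of $h$ is invertible, and
$h\circ c_r=c_{r'}\circ\ell$, where $\ell$ is an identity, or the inverse of
$\hat\theta$, or an isomorphism $D^r\vdash\forall_xD^r$. Hence
$h^{-1}\circ c_{r'}=c_r\circ\ell^{-1}$. \kraj

\subsection{Dense arrows}

Call $c:X\vdash Y$ \emph{dense} when, for some formula $W$, there is an arrow
$s:Y\vdash X\vee W$ such that $(c\vee\mj)\circ s=\kappa_1$.

\prop{Density Lemma}{Dense arrows are epimorphisms. In $\QCD$ the arrow
$c_A:\bigvee_{r\in RA}A^r\vdash A$ with the components $c_r$ is dense.}

\dkz Let $c$ be dense, and let $f,g:Y\vdash Z$. By naturality of $\delta$,
\[
\Case(s,\,g\circ c\circ\pi_2,\,f\circ\pi_1)
=\Case(\kappa_1,\,g\circ\pi_2,\,f\circ\pi_1)=g .
\]
With $f\circ c$ in place of $g\circ c$, the same computation gives $f$. So $c$
is an epimorphism.

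Isomorphisms are dense. If $c$ and $c'$ are dense by $s$ and $s'$, then
$c'\circ c$ is dense by $(s\vee\mj)\circ s'$ followed by reassociation.

Next, let $\Phi$ be one of the functors $U\wedge-$, $U\vee-$, $\exists_x$ and
$\forall_x$. There is a formula $W'$ and there are arrows
$t_X:\Phi(X\vee W)\vdash\Phi X\vee W'$, natural in $X$, with
$t_X\circ\Phi\kappa_1=\kappa_1$. For the first three functors they come from
$\delta$, from associativity, and from the preservation of coproducts by
$\exists_x$. For $\forall_x$ we take
$\check\theta\circ\forall_x(\mj\vee\iota^\exists_x)$, with $W'=\exists_xW$. If
$c$ is dense by $s$, then
\[
(\Phi c\vee\mj)\circ t_X\circ\Phi s=t_Y\circ\Phi((c\vee\mj)\circ s)=\kappa_1 ,
\]
so $\Phi c$ is dense.

We now show that for $N=\forall_x(X\vee Y)$ the arrow
\[
b=[\forall_x\kappa_1,\forall_x\kappa_2]:\forall_xX\vee\forall_xY\vdash N
\]
is dense. Write $\iota$ for all the arrows $\iota^\forall_x$. By
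$(\check\theta)$ and $(\forall)$, composition with $\iota\vee\mj_N$ is a
bijection from the arrows $N\vdash\forall_xU\vee N$ to the arrows
$N\vdash U\vee N$, for every $U$. So we can define
$s_1:N\vdash\forall_xX\vee N$ and $s_2:N\vdash\forall_xY\vee N$ by
\begin{align*}
(\iota\vee\mj)\circ s_1&=\Case(\iota,\,\kappa_1\circ\pi_2,\,\kappa_2\circ\pi_1),\\
(\iota\vee\mj)\circ s_2&=\Case(\iota,\,\kappa_2\circ\pi_1,\,\kappa_1\circ\pi_2).
\end{align*}
Let $s=\alpha\circ(\mj\vee s_2)\circ s_1$, where $\alpha$ is reassociation.
Since $\iota\circ b=\iota\vee\iota$, we have
\[
(\iota\vee\mj)\circ(b\vee\mj)\circ s
=\alpha\circ\bigl(\mj_X\vee((\iota\vee\mj)\circ s_2)\bigr)\circ(\iota\vee\mj)\circ s_1 .
\]
The right-hand side distinguishes cases on $\iota:N\vdash X\vee Y$. In the first
branch it returns the value in $X$. In the second it distinguishes cases on
$\iota$ again, and by (rep) it returns the value in $Y$. So it is equal to
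$\kappa_1\circ\iota=(\iota\vee\mj)\circ\kappa_1$. By the bijection,
$(b\vee\mj)\circ s=\kappa_1$.

The claim about $c_A$ follows by induction on $A$. Up to isomorphisms,
$c_{A\wedge B}$, $c_{A\vee B}$ and $c_{\exists_xA}$ are $c_A\wedge c_B$,
$c_A\vee c_B$ and $\exists_xc_A$. The arrow $c_{\forall_xA}$ is $\forall_xc_A$
composed with the canonical arrow
$\bigvee_r\forall_xA^r\vdash\forall_x\bigvee_rA^r$, which is built from arrows
$b$ and identities by $\vee$ and composition. \kraj

\subsection{Proof of $\QCD$ Coherence}

Let $f,g:A\vdash B$ and $Tf=Tg$. For every $r\in RA$, the Lifting Lemma gives
$f\circ c_r=c_{r'}\circ\ell$ and $g\circ c_r=c_{r'}\circ\ell'$, where $\ell$ and
$\ell'$ are arrows of $\QC$ of the same type and with the same graph. By $\QC$
Coherence, $\ell=\ell'$. So $f\circ c_A=g\circ c_A$, and $f=g$ by the Density
Lemma. \kraj

\section{Undecidability of $\QI$}

\subsection{Two arrows}

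In this part we prove the following.

\prop{Undecidability Theorem}{In each of $\QI$, $\QI^\rightarrow$ and
$\QCD^\rightarrow$, equality of arrow terms is a complete recursively
enumerable problem. This holds also when there are no function symbols.}

We start from the unsatisfiability problem for sentences
$\chi=\forall_{\bar x}\exists_{\bar y}K$ without equality and function symbols,
with $K$ built from literals by $\wedge$ and $\vee$. This problem is complete
among the recursively enumerable ones, by the theorem of Church and Turing and
Skolem's normal form (see \cite{BGG97}). For each predicate letter $S$ of $\chi$
take a new letter $S'$. Let $E$ be $\chi$ with $\neg S$ replaced by $S'$
throughout. Let $F$ be the disjunction of the sentences
$\exists_{\bar z}(S\bar z\wedge S'\bar z)$. Both $E$ and $F$ are in $\eL$.

\prop{Herbrand Lemma}{If $\chi$ is unsatisfiable, then $\QI$ has an arrow
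$E\vdash F$. Otherwise some classical structure makes $E$ true and $F$ false.}

\dkz In a model of $\chi$, interpret $S'$ as the complement of $S$. If there is
no model, then by Herbrand's theorem finitely many instances of the Skolem form
of $\chi$ are propositionally contradictory. Taking their Skolem terms in the
order of size, instantiate $E$ and eliminate its existential quantifiers, so
that eigenvariables take the place of these terms. We obtain from $E$ the
conjunction of the corresponding instances of its matrix. Bring this
conjunction to disjunctive normal form. Every disjunct contains $S\bar t$ and
$S'\bar t$ for some $S$ and $\bar t$, since otherwise it would give a satisfying
assignment. So every disjunct yields $F$. \kraj

Take new unary predicate letters $P$, $R_1$ and $R_2$, and distinct variables
$a$, $b$, $z$ and $w$. Let
\begin{align*}
N&=\forall_w(R_1w\vee(R_2w\wedge E)), & A&=N\wedge(Pa\wedge Pb),\\
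U&=(R_1a\wedge R_1w)\vee(R_2a\wedge R_2w), & X&=\forall_w(U\vee(Pz\vee F)),
\end{align*}
and let $B=\exists_zX$. Write $n_t$ for
$\iota^\forall_t\circ\pi_1:A\vdash R_1t\vee(R_2t\wedge E)$.

We define $e:A\vdash U\vee E$ by distinguishing cases on $n_a$ and then on
$n_w$. If the two fall on the same side, $e$ returns the corresponding disjunct
of $U$. Otherwise exactly one of them supplies $E$, and $e$ returns that. For
$t\in\{a,b,z\}$ and $h:A\wedge E\vdash Pt\vee F$, let
\begin{align*}
k(h)&=\Case(e,\,\kappa_1\circ\pi_2,\,\kappa_2\circ h):A\vdash U\vee(Pt\vee F),\\
f_t(h)&=\iota^\exists_t\circ\Lambda^\forall_wk(h):A\vdash B .
\end{align*}
Let $h_a$ and $h_b$ be the projections onto $Pa$ and $Pb$, followed by
$\kappa_1$. The two arrows we compare are
\[
f=f_a(h_a),\qquad g=f_b(h_b).
\]

\prop{Dead Branch Lemma}{For $h,h':A\wedge E\vdash Pt\vee F$ we have
$k(h)=k(h')$.}

\dkz Let
$\tau=\Case(e,\,\kappa_1\circ\pi_1,\,\kappa_2\circ\pi_1):A\vdash A\vee A$. The
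variable $w$ is not free in the type of $\tau$, so $\tau=\tau^w_a$ by (ind).
The arrow $e^w_a$ distinguishes cases twice on $n_a$, and by (rep) it factors
through $\kappa_1$. Hence $\tau=\kappa_1$. Then
\[
k(h)=[k(h),k(h')]\circ\tau=\Case(e,\,k(h)\circ\pi_1,\,k(h')\circ\pi_1).
\]
By (rep), the first branch of the last term is $\kappa_1\circ\pi_2$ and the
second is $\kappa_2\circ h'$. So this term is $k(h')$. \kraj

\prop{Equality Lemma}{If there is an arrow $j:E\vdash F$, then $f=g$.}

\dkz Let $h=\kappa_2\circ j\circ\pi_2:A\wedge E\vdash Pz\vee F$. By the Dead
Branch Lemma,
\[
f=f_a(h^z_a)=f_z(h)^z_a,\qquad g=f_b(h^z_b)=f_z(h)^z_b .
\]
Since $z$ is not free in $A$ or $B$, both are equal to $f_z(h)$ by (ind). \kraj

With implication we use also a variant. Let $A'=Pa\wedge Pb$ and
$B'=\exists_z(N\rightarrow X)$. Define $f',g':A'\vdash B'$ like $f$ and $g$,
but discharge $N$ by currying just before applying $\iota^\exists_t$. The same
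proof shows that $f'=g'$ if there is an arrow $E\vdash F$.

\subsection{A model}

To separate these arrows we glue a relational model, in the manner of Reynolds
\cite{R83}, to a classical structure. Let $\Mo$ be a classical structure, let
$\Omega$ be a subset of its domain, and let $o\in\Omega$. Function symbols, if
there are any, denote in $\Mo$ the constant function with the value $o$. For
$d,d'\in\Omega$ write $d\edge d'$ when $d=d'$ or $d=o$.

Let $\rho$ and $\rho'$ range over valuations of the variables in $\Omega$,
ordered pointwise by $\edge$. Let $\rho_d$ be $\rho$ with the value at $x$
changed to $d$. For every formula $C$ of $\eL_\rightarrow$ we define a set
$C(\rho)$ and, for $\rho\edge\rho'$, a relation
$C(\rho,\rho')\subseteq C(\rho)\times C(\rho')$.
\begin{itemize}
\item An atomic formula gives a fixed singleton if it is true in $\Mo$ under
$\rho$, and the empty set otherwise. Its relations are full.
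\item The connectives $\wedge$ and $\vee$ give the product and the disjoint
union, both on sets and on relations.
\item The set $(C\rightarrow C')(\rho)$ is empty if $C\rightarrow C'$ is false
in $\Mo$ under $\rho$. Otherwise it consists of all functions
$C(\rho)\to C'(\rho)$. Two functions are related when they send related
elements to related elements.
\item The set $(\forall_xC)(\rho)$ is empty if $\forall_xC$ is false in $\Mo$
under $\rho$. Otherwise it consists of the families $(u_d)_{d\in\Omega}$ such
that $(u_d,u_{d'})\in C(\rho_d,\rho_{d'})$ for all $d\edge d'$. Families $u$ and
$u'$ are related when $(u_d,u'_{d'})\in C(\rho_d,\rho'_{d'})$ for all
$d\edge d'$.
\item The set $(\exists_xC)(\rho)$ consists of the pairs $(d,u)$ with
$u\in C(\rho_d)$, modulo the least equivalence that identifies $(d,u)$ and
$(d',u')$ when $d\edge d'$ and $(u,u')\in C(\rho_d,\rho_{d'})$. Two classes are
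related when they have members $(d,u)$ and $(d',u')$ with $d\edge d'$ and
$(u,u')\in C(\rho_d,\rho'_{d'})$.
\end{itemize}
By induction on $C$ we obtain:
\begin{itemize}
\item[(i)] if $C(\rho)$ is not empty, then $C$ is true in $\Mo$ under $\rho$;
\item[(ii)] $C(\rho)$ and $C(\rho,\rho')$ depend only on the values of the
variables free in $C$, and $C(\rho,\rho')$ is the identity relation if $\rho$
and $\rho'$ agree on these;
\item[(iii)] $(C\sigma)(\rho)=C(\rho\sigma)$, and likewise for the relations,
where $\rho\sigma$ assigns to $x$ the value of $x\sigma$ under $\rho$.
\end{itemize}
There are arrows $C\vdash C'$ in the model only if $C'$ is true in $\Mo$ under
every valuation, in the whole domain, under which $C$ is. In that case the
arrows are the families of functions $h_\rho:C(\rho)\to C'(\rho)$ that preserve
the relations. We put $(h\sigma)_\rho=h_{\rho\sigma}$.

\prop{Model Lemma}{This category satisfies the assumptions of
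$\QI^\rightarrow$. If $\Omega$ is the whole domain of $\Mo$, then it satisfies
those of $\QCD^\rightarrow$.}

\dkz All the rules are classically sound, so the condition for the existence of
arrows is always met. Products, coproducts and $\delta$ are computed pointwise.
So is currying: for $h:C_0\wedge C\vdash C'$ and an element of $C_0(\rho)$, the
formula $C\rightarrow C'$ is true under $\rho$ by (i), and so the required
function belongs to $(C\rightarrow C')(\rho)$.

For (ind), let $\rho^0$ agree with $\rho$ on the variables free in the type of
$h$, and have the value $o$ elsewhere. Then $\rho^0\edge\rho$, and by (ii) both
relations are identities. So $h_\rho=h_{\rho^0}$, and $h_\rho$ depends only on
the variables free in the type.

Let $x$ not be free in $D$. The arrow $\iota^\forall_t$ selects the component of
a family at the value $d$ of $t$, and $\iota^\exists_t$ sends $u$ to the class
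$[d,u]$. We put
\[
(\Lambda^\forall_xh)_\rho(v)=(h_{\rho_d}(v))_{d\in\Omega},\qquad
(\Lambda^\exists_xh)_\rho[d,u]=h_{\rho_d}(u).
\]
In the first formula, $v\in D(\rho)$ makes $D$ true under $\rho$, and hence also
the universal formula. Both are then well defined, because
$D(\rho_d,\rho_{d'})$ is the identity. They preserve the relations by
definition. The first equations in $(\forall)$ and $(\exists)$ are immediate,
and the second ones follow from (ind). The arrow $\hat\theta$ sends
$(v,[d,u])$ to $[d,(v,u)]$. It is well defined and inverse to the canonical
arrow, again because $D(\rho_d,\rho_{d'})$ is the identity. Finally, (sub)
follows from (iii).

Suppose that $\Omega$ is the whole domain, and take a family in
$(\forall_x(C\vee D))(\rho)$. Its component at $o$ is related to all the others,
so all its components lie in the same summand. If this is $D$, then the family
is constant by (ii). If it is $C$, then by (i) the formula $C$ is true under
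every $\rho_d$, so $\forall_xC$ is true and the family belongs to
$(\forall_xC)(\rho)$. This defines $\check\theta$, which preserves the relations
and is inverse to the canonical arrow. \kraj

\prop{Separation Lemma}{Suppose that some classical structure makes $E$ true and
$F$ false. Then $f\neq g$ in $\QI$ and $\QI^\rightarrow$, and $f'\neq g'$ in
$\QCD^\rightarrow$.}

\dkz Since there is no equality in the language, we may take a structure $\Mo$
of this kind with four distinct elements $o$, $\alpha$, $\beta$ and $\gamma$.
Let $P$ hold just of $\alpha$ and $\beta$. Let $R_2$ hold just of $\gamma$, and
$R_1$ of all other elements. Fix $\rho$ with $\rho(a)=\alpha$ and
$\rho(b)=\beta$. Then $N$ is true in $\Mo$. The formula $X$ is false when $z$
has the value $o$, as we see by giving $w$ the value $\gamma$.

Take first $\Omega=\{o,\alpha,\beta\}$. Since $R_1$ holds throughout $\Omega$,
the set $N(\rho)$ contains the family that always takes the left summand. So
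$A(\rho)$ is not empty. In $B(\rho)$ the summand for $z=o$ is empty by (i).
Every identification between different summands would have to start there, so
there are none. The function $f_\rho$ has its values in the summand for
$\alpha$, and $g_\rho$ in the summand for $\beta$. Hence $f\neq g$.

Take next the whole domain for $\Omega$. The set $A'(\rho)$ is not empty. The
formula $N\rightarrow X$ is false in $\Mo$ when $z$ has the value $o$, so this
summand of $B'(\rho)$ is empty. As before, $f'\neq g'$. \kraj

\subsection{Proof of the Undecidability Theorem}

The equations of each category are recursively enumerable, by definition. The
terms $f$, $g$, $f'$ and $g'$ are computed from $\chi$, and they contain no
function symbols. By the Herbrand, Equality and Separation Lemmata, $\chi$ is
unsatisfiable iff $f=g$ in $\QI$, iff $f=g$ in $\QI^\rightarrow$, iff $f'=g'$ in
$\QCD^\rightarrow$. \kraj

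Consequently, none of these three categories has a computable faithful functor
into a category with decidable equality of arrows. Note that $f$ and $g$ always
have the same table, since in every resolution $n_a$ and $n_w$ fall on the same
side. So they are equal in $\QCD$, and the canonical functor from $\QI$ to
$\QCD$ is not faithful.

\section{Concluding remarks}

It is observed in \cite{DP09} that quantifiers contribute nothing to the graphs
of multiplicative linear logic. We have found that the same is true in classical
logic, and in conjunctive-disjunctive logic with constant domains. There the
equality of two proofs is settled by what remains of them when terms and
quantifiers are erased. In intuitionistic logic the passage from one witness to
another may require a proof that holds for an arbitrary witness, and the
existence of that proof cannot be decided.

Our undecidability proof uses disjunction, and we do not know whether the
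intuitionistic fragment with $\wedge$, $\rightarrow$, $\forall$ and $\exists$ is
coherent. We also leave open whether quantifiers subject to (ind) can be added
coherently to the Boolean categories of Lamarche and Stra\ss burger \cite{LS05},
in which negation is a star-autonomous duality and graphs have links within one
side of a sequent. Conjunction is not a product in those categories, so the
construction of Section 2.2 does not apply to them as it stands.

\end{document}
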